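\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\tA}{\widetilde{\mathbb A}}
\newcommand{\cK}{\mathcal K}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\h}{\mathsf h}
\newcommand{\one}{\mathbf 1}
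\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{Symmetry breaking for spherical principal series\\
of orthogonal groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the symmetry breaking operators between spherical principal
series of $G=O(p+1,q)$ and $G'=O(p,q)$, for all $p$ and $q$, when one of
the two representations being paired is generated by its spherical
vector. The other one is arbitrary. Every such operator is a derivative of
one holomorphic family of integral operators. The multiplicity is the
minimal number of local generators of the ideal of an explicit arrangement
of affine subspaces of codimension two.

In real rank one the arrangement is the exceptional set of Kobayashi and
Speh, on which the multiplicity is two. In higher rank every positive
integer occurs, and the multiplicity can be exponentially large in the
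rank. We also show that, from rank three on, the formula is false without
the assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G'$ be a reductive subgroup of a real reductive Lie group $G$, and let
$\pi$ and $\pi'$ be smooth admissible representations of $G$ and $G'$. The
continuous $G'$-maps from $\pi$ to $\pi'$ are called \emph{symmetry
breaking operators}, and the dimension of the space they form is the
\emph{multiplicity}. In this article we consider the pairs
\[
(G,G')=(O(p+1,q),\,O(p,q)),\qquad p,q\ge0 .
\]
Here the multiplicity is at most one if $\pi$ and $\pi'$ are irreducible
\cite{SZ}. For reducible principal series it can be larger.

Kobayashi and Speh \cite{KS} determined the multiplicity for the spherical
principal series when $q=1$. It is one, except on a discrete set
$L_{\rm even}$ of parameters where it is two. Their theorem has been
extended to differential forms \cite{KS2}, to the other groups of real rank
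one \cite{FW}, and to the most degenerate principal series of $O(p,q)$,
which again depend on one parameter \cite{KL}. For principal series induced
from minimal parabolic subgroups in higher rank, Frahm \cite{F} constructed
meromorphic families of operators and proved that the multiplicity is at
least one, and generically equal to one. He left the singular parameters
open. These parameters are our subject.

\medskip
To state the results, put
\[
r=\min(p+1,q),\quad r'=\min(p,q),\quad n=|p+1-q|,\quad n'=|p-q| .
\]
Thus $r$ and $r'$ are the real ranks. Either $n=n'+1$ and $r=r'$, or
$n'=n+1$ and $r=r'+1$. Let $I(\lambda)$, $\lambda\in\C^r$, and $J(\nu)$,
$\nu\in\C^{r'}$, be the smooth spherical principal series of $G$ and $G'$,
obtained by normalized induction from minimal parabolic subgroups. We set
\[
H(\lambda,\nu)=\operatorname{Hom}_{G'}(I(\lambda),J(-\nu)),\qquad
m(\lambda,\nu)=\dim H(\lambda,\nu),
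\]
and identify $H(\lambda,\nu)$ with the space of continuous $G'$-invariant
bilinear forms on $I(\lambda)\times J(\nu)$.

We call $\lambda$ \emph{cyclic} if the spherical vector $\one_\lambda$
generates the underlying $(\fg,K)$-module of $I(\lambda)$. By a theorem of
Kostant (Fact \ref{f:K}), this fails exactly on the \emph{exceptional
hyperplanes}
\begin{equation}\label{e:exc}
\lambda_i\pm\lambda_{i'}=-1-2k\quad(i<i'),\qquad
\lambda_i=-\tfrac n2-k,\qquad k\in\N,
\end{equation}
where only $k=0$ is allowed in the second series if $n=0$. The same
definitions apply to $\nu$. We put
\[
\Omega=\{(\lambda,\nu):\ \lambda\text{ is cyclic or }\nu\text{ is cyclic}\}.
\]
For example, $(\lambda,\nu)\in\Omega$ if one of $I(\lambda)$ and $J(\nu)$ is
irreducible. This also holds, for every $\lambda$, if $n'>0$ and
$\operatorname{Re}\nu$ is in the closed positive chamber.

Let $L\subset\C^{r+r'}$ be the union of the following affine subspaces of
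codimension two, which we call its \emph{components}. Here $k,l\in\N$,
$\sigma,\tau\in\{\pm1\}$, $i<i'$, and $j$ is arbitrary.
\begin{itemize}
\item[(a)] $\lambda_i+\tau\nu_j=-\frac12-2k$ and
$\sigma\lambda_{i'}-\tau\nu_j=-\frac12-2l$.
\item[(b)] If $n>n'$: $\ \lambda_i=-\frac n2-k-2l$ and $\nu_j=\frac{n'}2+k$.
(If $n'=0$, we take $\nu_j=\pm k$ with $k\ge1$.)
\item[(a$'$),] (b$'$) The same with $(\lambda,n)$ and $(\nu,n')$ interchanged.
\end{itemize}
This union is locally finite. For $s\in\C^{r+r'}$ let $\cO_s$ be the ring of
germs of holomorphic functions at $s$, let $\fm_s$ be its maximal ideal, and
let $\cI_s\subset\cO_s$ be the ideal of germs vanishing on $L$.

\begin{theorem}[multiplicities]\label{t:mult}
For every $s=(\lambda,\nu)\in\Omega$,
\[
m(\lambda,\nu)=\dim\cI_s/\fm_s\cI_s .
\]
In particular, $m(\lambda,\nu)=1$ if and only if $s\notin L$, and
$m(\lambda,\nu)=2$ if $s$ lies on exactly one component of $L$.
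\end{theorem}

For $(O(n+1,1),O(n,1))$ with $n\ge2$, the parameters used in \cite{KS} are
$(\frac n2+\lambda,\frac{n-1}2-\nu)$. Only type (b) occurs, and $L$ is
exactly $L_{\rm even}$. It is contained in $\Omega$. The complement of
$\Omega$ is then discrete, and by \cite{KS} the formula of Theorem
\ref{t:mult} holds there too.

The operators themselves come from a single family. In Section \ref{s:reg}
we define integral operators $\tA_{\lambda,\nu}$, whose kernel is a product
of complex powers of determinants divided by Gamma factors.

\begin{theorem}[explicit basis]\label{t:basis}
The family $\tA$ is holomorphic on $\C^{r+r'}$. Let $s\in\Omega$. Then the
germs of the functions $\tA(f,h)$ generate $\cI_s$. Let $g_1,\dots,g_m$ be a
minimal system of generators of $\cI_s$. Choose differential operators
$D_1,\dots,D_m$ in $(\lambda,\nu)$ with constant coefficients such that
\[
(D_a\psi)(s)=0\quad(\psi\in\fm_s\cI_s),\qquad (D_ag_b)(s)=\delta_{ab}.
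\]
Then $D_1\tA|_s,\dots,D_m\tA|_s$ is a basis of $H(s)$.
\end{theorem}

Thus $H(s)=\C\tA_s$ on $\Omega-L$. At a point of $\Omega$ on exactly one
component, $H(s)$ is spanned by two first derivatives of $\tA$ transversal
to $L$. The bound two of the rank one case does not persist:

\begin{corollary}[large multiplicities]\label{c:large}
\textup{(1)} If $2k\le r$, then the values $k+1$ and $2^k$ are both taken by
$m(\lambda,\nu)$.

\noindent\textup{(2)} For $(O(p+1,2),O(p,2))$ with $p\ge4$ even, the value
$4$ is taken.
\end{corollary}

It is natural to expect Theorem \ref{t:mult} to hold for all parameters, as
it does in rank one. This is false. We call a list of complex numbers
\emph{independent} if these numbers and $1$ are linearly independent over
$\mathbb Q$.

\begin{theorem}[parameters outside $\Omega$]\label{t:out}
\textup{(1)} The family $\tA$ vanishes on all of $L$, and $m(s)\ge2$ at every
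zero $s$ of $\tA$.

\noindent\textup{(2)} Suppose $r\ge3$. Let $s_0$ be given by
\[
\lambda=(c+4,\,c+11,\,c+14,\dots),\qquad
\nu=(-c-\tfrac{25}2,\,-c-\tfrac{11}2,\dots),
\]
where $c$ and the remaining coordinates are independent. Then $s_0\notin L$,
but $\tA_{s_0}=0$ and $m(s_0)\ge2$.
\end{theorem}

We do not determine the exact multiplicities outside $\Omega$ in higher rank.

\medskip
The proof of Theorem \ref{t:mult} runs as follows. If $\nu$ is cyclic, an
invariant form is determined by a linear form on the vectors of $I(\lambda)$
fixed by the maximal compact subgroup $K'$ of $G'$. These vectors form a
polynomial ring in $r'$ variables. As $\lambda$ varies they form a free
$\C[\lambda]$-module, and a free module is determined by its localizations in
codimension one. It therefore suffices to compute at general points of the
exceptional hyperplanes, although the answer is then valid at the most
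singular points. This gives a theorem of Paley--Wiener type (Theorem
\ref{t:PW}). The case of cyclic $\lambda$ follows by passing to a larger pair.

Several ideas come from earlier work. The kernel is an instance of the
construction in \cite{F}. Its normalization is modelled on \cite{KS} and on
the work of Ditlevsen and Frahm \cite{DF} for $(GL(n+1,\R),GL(n,\R))$.
Obtaining operators by differentiating a normalized family at its zeros goes
back to \cite{KS} and to Clerc \cite{C}, whose trilinear forms are closely
related to the pair $(O(2,2),O(1,2))$. Frahm and \O rsted \cite{FO} treated
rank one in the compact picture. The reduction in Lemma \ref{l:E} is of the
kind used by M\oe glin and Waldspurger \cite{MW}. Conditions (a) have the
shape of the wheel conditions of Feigin and Odesskii for shuffle algebras.
For orthogonal pairs, Kobayashi \cite{Ko} has recently studied the
complementary question of the regions on which multiplicities are stable.

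\medskip
The article is organized as follows. Section \ref{s:ps} recalls the facts
that we use about principal series, and Section \ref{s:reg} introduces the
integral operators. The $K'$-fixed vectors are studied in Section
\ref{s:fix}. Theorems \ref{t:mult} and \ref{t:basis} are proved in Section
\ref{s:class}, Corollary \ref{c:large} in Section \ref{s:app}, and Theorem
\ref{t:out} in Section \ref{s:out}.

\medskip\noindent\textbf{Notation.} $\N=\{0,1,2,\dots\}$. In a product, a
factor containing $\pm$ stands for the product over both signs. Lie algebras
are complexified, and $\epsilon_1,\dots,\epsilon_r$ is the standard basis of
$\C^r$.

\section{Principal series representations}\label{s:ps}

\subsection{Models}
Let $V=\R^{p+1}\oplus\R^q$, with
$\langle v,v\rangle=|v^+|^2-|v^-|^2$ for $v=(v^+,v^-)$. Fix a unit vector
$e\in\R^{p+1}$ and put $V'=e^\perp$. Then $G=O(V)$ and $G'=O(V')$ have the
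maximal compact subgroups $K=O(p+1)\times O(q)$ and $K'=O(p)\times O(q)$.

Let $\Xi$ be the manifold of linearly independent $r$-tuples
$\xi=(\xi_1,\dots,\xi_r)$ that span an isotropic subspace of $V$. Put
$\rho_i=\frac12\dim V-i$. We realize $I(\lambda)$ on the smooth functions on
$\Xi$ with
\[
f(\xi b)=\prod_i|b_{ii}|^{-\lambda_i-\rho_i}f(\xi)
\]
for all invertible upper triangular $b$. The quotient of $\Xi$ by these
matrices is the flag manifold $G/P$. Let $\Xi^1\subset\Xi$ be the $K$-orbit
on which $(\xi_i^+)$ and $(\xi_i^-)$ are orthonormal. Restriction to $\Xi^1$
identifies every $I(\lambda)$ with the same space $C^\infty(G/P)$. This is the
\emph{compact picture}. In it $\one_\lambda$ is the constant function $1$,
and each element of $\fg$ acts by an operator that is affine in $\lambda$.

We define $\Xi'$, $\rho'_j$ and $J(\nu)$ in the same way, and write $\eta$ for
the points of $\Xi'$. By the kernel theorem, $H(\lambda,\nu)$ is the space of
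$G'$-invariant distributions on $\Xi\times\Xi'$ that transform under pairs
$(b,b')$ of triangular matrices by
$\prod|b_{ii}|^{\lambda_i-\rho_i}\prod|b'_{jj}|^{\nu_j-\rho'_j}$.

\subsection{Cyclic vectors and intertwining operators}

\begin{fact}[Kostant \cite{Kos}, Helgason \cite{H}]\label{f:K}
The parameter $\lambda$ is cyclic if and only if it lies on none of the
hyperplanes \eqref{e:exc}.
\end{fact}

The references treat connected groups, which suffices when $n>0$ because
$G/P$ is then connected. If $n=0$, the restriction of $I(\lambda)$ to the
identity component $G_0$ is the sum of the spherical principal series with
parameters $(\lambda_1,\dots,\lambda_{r-1},\pm\lambda_r)$. The spherical
vector of either summand is cyclic if and only if $\lambda$ avoids the first
series in \eqref{e:exc}. The Pfaffian in $U(\fg)$ acts on the two summands by
opposite multiples of $\lambda_1\cdots\lambda_r$, and the other invariants of
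$K\cap G_0$ in $U(\fg)$ do not separate the two spherical vectors. This
accounts for the hyperplanes $\lambda_i=0$.

Let $W$ be the Weyl group of the root system $B_r$, with simple roots
$\epsilon_i-\epsilon_{i+1}$ and $\epsilon_r$. For a simple root $\alpha$ we
consider the corresponding fibration $G/P\to G/P_\alpha$ in the compact
picture. For $\alpha=\epsilon_i-\epsilon_{i+1}$ a fibre is swept out by
rotating the pair $(\xi_i,\xi_{i+1})$. For $\alpha=\epsilon_r$ it is a sphere
$S^n$, swept out by $\xi_r^+$ if $n>n'$ and by $\xi_r^-$ if $n<n'$. The next
fact follows by induction in stages from the well-known cases of $GL(2,\R)$
and $O(n+1,1)$; see \cite{JW}.

\begin{fact}[Knapp--Stein operators]\label{f:KS}
Let $\alpha$ be a simple root.

\noindent\textup{(1)} If $\alpha(\lambda)\notin\frac12\mathbb Z$, there is an
isomorphism $I(\lambda)\to I(s_\alpha\lambda)$ that fixes $\one$. On each
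$K$-isotypic component it is a rational function of $\alpha(\lambda)$ without
poles outside $\frac12\mathbb Z$.

\noindent\textup{(2)} Suppose $\alpha=\epsilon_i-\epsilon_{i+1}$ and
$\alpha(\lambda)=-1-2k$, respectively $\alpha=\epsilon_r$, $n>0$ and
$\lambda_r=-\frac n2-k$. There is an intertwining operator
$I(s_\alpha\lambda)\to I(\lambda)$ that fixes $\one$. Its image consists of
the functions which on every fibre are trigonometric polynomials of degree at
most $2k$, respectively polynomials on $S^n$ of degree at most $k$.
\end{fact}

\subsection{Derivatives of a holomorphic family}
A \emph{holomorphic family} is a holomorphic map $s\mapsto\phi_s$ into the
distributions on $G/P\times G'/P'$ such that $\phi_s\in H(s)$ in the compact
picture. Its \emph{ideal} at $s_0$ is the ideal $\cJ(\phi)$ of
$\cO=\cO_{s_0}$ generated by the germs of $\phi_s(f,h)$, for all smooth $f$
and $h$. We write $\fm=\fm_{s_0}$.

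By Krull's intersection theorem, an ideal of $\cO$ is closed under uniform
convergence on a fixed neighbourhood of $s_0$. Hence $K$-finite $f$ and
$K'$-finite $h$ suffice to generate $\cJ(\phi)$. Also, by Taylor expansion,
$\cJ(\phi)$ contains $\phi_s(f_s,h_s)$ whenever $f_s$ and $h_s$ are
holomorphic in $s$.

\begin{lemma}\label{l:der}
Let $\cJ=\cJ(\phi)$. Every linear form on $\cJ/\fm\cJ$ is of the form
$\psi\mapsto(D\psi)(s_0)$, with $D$ a differential operator with constant
coefficients. The rule $D\mapsto D\phi|_{s_0}$ defines an injection
$(\cJ/\fm\cJ)^*\to H(s_0)$.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, $\cJ\cap\fm^N\subset\fm\cJ$ for large $N$. So a
linear form on $\cJ/\fm\cJ$ extends to $\cO/\fm^N$, which gives $D$. For
$g\in G'$ write $g_s$ for its action at the parameter $s$. Then
$\phi_s(g_sf,g_sh)=\phi_s(f,h)$. Since $g_sf-g_{s_0}f$ and $g_sh-g_{s_0}h$
vanish at $s_0$, we get
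\[
\phi_s(g_{s_0}f,g_{s_0}h)-\phi_s(f,h)\in\fm\cJ .
\]
Hence the distribution $D\phi|_{s_0}$ is invariant. The map is injective
because the germs $\phi_s(f,h)$ span $\cJ/\fm\cJ$.
\end{proof}

\section{Regular symmetry breaking operators}\label{s:reg}

\subsection{The distribution kernel}
Put $\ell=r+r'$ and $\eta_0=e$. Define $G'$-invariant functions
$F_1,\dots,F_\ell$ on $\Xi\times\Xi'$ by
\[
F_{2k-1}=\det(\langle\xi_i,\eta_j\rangle)_{1\le i\le k,\ 0\le j\le k-1},
\qquad
F_{2k}=\det(\langle\xi_i,\eta_j\rangle)_{1\le i,j\le k}.
\]
They are invariant under unipotent triangular matrices. Moreover $F_a$ is
linear in each of the first $a$ vectors of the list
$\xi_1,\eta_1,\xi_2,\eta_2,\dots$, and does not involve the others. Let
\[
(\gamma_1,\dots,\gamma_\ell)
=(\lambda_1-\rho_1,\ \nu_1-\rho'_1,\ \lambda_2-\rho_2,\ \dots),
\qquad\gamma_{\ell+1}=0,
\]
and
\[
\cK_{\lambda,\nu}=\prod_{a=1}^{\ell}|F_a|^{\gamma_a-\gamma_{a+1}} .
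\]
If all exponents have positive real part, integration of
$\cK_{\lambda,\nu}\,f\,h$ over $G/P\times G'/P'$ defines
$\A_{\lambda,\nu}\in H(\lambda,\nu)$. By the theorem on complex powers
\cite{A}, this family continues meromorphically to $\C^\ell$. On any bounded
set it becomes holomorphic after multiplication by a product of affine-linear
functions. We put
\begin{gather*}
\Lambda(\lambda,\nu)=
\prod_{i\le j}\Gamma\Bigl(\frac{\lambda_i\pm\nu_j}2+\frac14\Bigr)
\prod_{j<i}\Gamma\Bigl(\frac{\nu_j\pm\lambda_i}2+\frac14\Bigr),\\
\tA_{\lambda,\nu}=\A_{\lambda,\nu}/\Lambda(\lambda,\nu),\qquad
\tK_{\lambda,\nu}=\cK_{\lambda,\nu}/\Lambda(\lambda,\nu).
\end{gather*}

\subsection{Reduction to a smaller pair}
Suppose $q\ge1$. Fix a unit vector $e'\in\R^q$, and put
$V''=\{e,e'\}^\perp$ and $G''=O(V'')$. After reversing the sign of the form,
$(G',G'')$ is a pair of the same kind. Its data are
\[
(q-1,\,p;\ r',\,r-1;\ n',\,n)\quad\text{in place of}\quad(p,q;\ r,r';\ n,n').
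\]
We denote its determinants, operators and spaces of invariant forms by
$F'_a$, $\A'$ and $H'$. Write $\lambda=(t,\lambda'')$. The formula
$(\res f)(\xi'')=f(e+e',\xi'')$ defines a surjective $G''$-map from
$I(\lambda)$ to the principal series of $G''$ with parameter $\lambda''$. In
the compact picture it does not depend on $\lambda$. For
$\phi\in H'(\nu,\lambda'')$ we set
\[
(\cE_t\phi)(f,h)=\int_{G'/G''}\phi\bigl(g^{-1}h,\ \res(g^{-1}f)\bigr)\,d\dot g .
\]

\begin{lemma}\label{l:E}
\textup{(1)} For large $\operatorname{Re}t$ the integral converges and
$\cE_t\phi\in H(\lambda,\nu)$. It is nonzero if $\phi\ne0$.

\noindent\textup{(2)} Let $\phi_s$, $s=(\nu,\lambda'')$, be a holomorphic
family on a neighbourhood of a closed ball. Then $\cE_t\phi_s$ is holomorphic
in $(t,s)$ for large $\operatorname{Re}t$ and $s$ inside the ball. For each
such $t$, the families $\phi_s$ and $\cE_t\phi_s$ have the same ideal at every
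interior point.

\noindent\textup{(3)} In the domain of convergence,
$\A_{\lambda,\nu}=C\,\cE_t\A'_{\nu,\lambda''}$ with a constant $C>0$.
\end{lemma}

\begin{proof}
We identify $G'/G''$ with $X=\{x\in V':\langle x,x\rangle=-1\}$ by $x=ge'$. We
can choose $g$ with $\|g\|\le\mathrm{const}\cdot|x^-|$. The function
$f_0=|\xi_1^-|^tf$ lies in $I(0,\lambda'')$ and agrees with $f$ on $\Xi^1$,
and
\begin{equation}\label{e:t}
\res(g^{-1}f)=|x^-|^{-t}\res(g^{-1}f_0).
\end{equation}
Principal series have moderate growth. So the integrand is bounded by
$|x^-|^{N-\operatorname{Re}t}$ times continuous seminorms of $f$ and $h$,
where $N$ does not depend on $t$. In (2) the bound is uniform on the ball.
This proves convergence and holomorphy, and invariance is clear. Since ideals
are closed, $\cJ(\cE_t\phi)\subset\cJ(\phi)$.

The set $\{F_1\ne0\}\subset G/P$ maps to $X$ by
$x=\xi_1/\langle\xi_1,e\rangle-e$. Let $\chi_k\in C_c^\infty(X)$ be an
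approximate identity at $e'$, regarded as a function on $G/P$. Then
$(\cE_t\phi)(\chi_kf,h)$ tends to $\phi(h,\res f)$, locally uniformly in $s$.
This gives the nonvanishing in (1) and the reverse inclusion of ideals in (2).

For (3), note that $\{F_1\ne0\}$ is a single $G'$-orbit of full measure, namely
$G'\times_{G''}G''/P''$. So the invariant integral of a density on $G/P$ is a
constant multiple of the iterated integral. Expanding the determinants gives
\begin{equation}\label{e:rec}
F_1(e+e',\xi'';\eta)=1,\qquad F_{a+1}(e+e',\xi'';\eta)=\pm F'_a(\eta;\xi''),
\end{equation}
and the exponents of the two kernels correspond.
\end{proof}

By \eqref{e:rec} and induction, the $F_a$ are all nonzero at some point. Hence
\[
a(\lambda,\nu):=\A_{\lambda,\nu}(\one,\one)
\]
is positive for real parameters in the domain of convergence.

\section{$K'$-fixed vectors}\label{s:fix}

\subsection{A module over the invariant differential operators}
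Let $\cP$ be the space of $K$-finite, $K'$-fixed vectors in the compact picture
of $I(\lambda)$. The $K'$-orbits on $\Xi^1$ are the fibres of the map
$(\langle\xi_i,e\rangle)_i:\Xi^1\to\R^r$. Its image is the unit ball if $n>n'$
and the unit sphere if $n<n'$. Therefore $\cP$ consists of the polynomials in
\[
y_i=\langle\xi_i,e\rangle^2\qquad(1\le i\le r),
\]
subject to $\sum y_i=1$ if $n<n'$. In both cases $\cP$ is a polynomial ring in
$r'$ variables. Its subspace $\cP_d$ of degree at most $d$ consists of the
$K'$-fixed vectors whose $K$-types are the spherical harmonics on $S^p$ of
degrees $0,2,\dots,2d$. We put $\cP_d=0$ for $d<0$.

Let $\D$ be the algebra of invariant differential operators on $G'/K'$, that is,
$U(\fg')^{K'}$ modulo its intersection with $U(\fg')\mathfrak k'$. It acts on
$K'$-fixed vectors. Its eigenvalue on $\one_\nu$ identifies it with the ring of
symmetric polynomials in $\nu_1^2,\dots,\nu_{r'}^2$. These polynomials are even,
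so the transposition of $U(\fg')$ acts trivially on $\D$. We shall use the
elements
\[
B(u)=\prod_{j=1}^{r'}(u^2-\nu_j^2)\in\D[u].
\]
Put $R=\C[\lambda]$, $\cM=R\otimes\cP$ and $\cM_d=R\otimes\cP_d$. The action of
$\D$ on $\cP\subset I(\lambda)$ is polynomial in $\lambda$, so $\cM$ is an
$R\otimes\D$-module. For every $\phi\in H(\lambda,\nu)$ we have
\begin{equation}\label{e:eig}
\phi(D\cdot f,\one)=D(\nu)\,\phi(f,\one)\qquad(D\in\D,\ f\in\cP).
\end{equation}

\begin{lemma}\label{l:gen}
\textup{(1)} Let $\lambda^0\in\C^r$. Every vector in
$U(\fg)\one_{\lambda^0}\cap\cP_d$ is the value at $\lambda^0$ of an element of
$\cM_d\cap(R\otimes\D)\cdot1$. In particular
$U(\fg)\one_{\lambda^0}\cap\cP=\D\cdot1$.

\noindent\textup{(2)} The map $R\otimes\D\to\cM$, $\varphi\mapsto\varphi\cdot1$,
is injective. It becomes bijective after localization at any cyclic $\lambda^0$.
\end{lemma}

\begin{proof}
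(1) Write the vector as $Z\one_{\lambda^0}$ with $Z\in U(\fg)$. Project $Z$ onto
the $K$-types of $\cP_d$ under the adjoint action, and average over $K'$. Then
$Z\in U(\fg)^{K'}$, and $Z\one_\lambda\in\cP_d$ for all $\lambda$. Since
$U(\fg)^K$ acts on $\one_\lambda$ by elements of $R$, it remains to see that
\[
U(\fg)^{K'}\subset U(\fg')^{K'}U(\fg)^K+U(\fg)\mathfrak k .
\]
By induction on the degree, this follows from
$S(\fp)^{K'}=S(\fp')^{K'}S(\fp)^K$, where $\fg=\mathfrak k+\fp$ and
$\fg'=\mathfrak k'+\fp'$ are the Cartan decompositions.

An element of $\fp$ consists of a $p\times q$ matrix $Y\in\fp'$ and a row vector
$v\in\C^q$. Put $S={}^tYY$. By the first fundamental theorem for orthogonal
groups \cite{P}, the $K'$-invariants are generated by $\operatorname{tr}S^k$ and
$vS^k\,{}^tv$. Now
\[
\det\bigl(1+z(S+{}^tvv)\bigr)=\det(1+zS)\,\bigl(1+z\,v(1+zS)^{-1}\,{}^tv\bigr),
\]
and the left side is $K$-invariant. Expanding in $z$ proves the claim.

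(2) If $\varphi\cdot1=0$, then $\varphi(\lambda,\nu)a(\lambda,\nu)=0$ by
\eqref{e:eig}, so $\varphi=0$. Surjectivity at $\lambda^0$ follows from (1) and
Nakayama's lemma, applied to each of the finitely generated $R$-modules $\cM_d$.
\end{proof}

Consequently every $f\in\cM$ can be written uniquely as $f=\hat f\cdot1$ with
$\hat f\in\C(\lambda)\otimes\D$, and
\begin{equation}\label{e:hat}
\A_{\lambda,\nu}(f,\one)=\hat f(\lambda,\nu)\,a(\lambda,\nu).
\end{equation}
Our aim is to find the image of $f\mapsto\hat f$. Multiplication by
$\langle\xi_1,e\rangle^2$ is a $G'$-map $I(\lambda+2\epsilon_1)\to I(\lambda)$.
On $\cP$ it is multiplication by $y_1$. Hence
\begin{equation}\label{e:shift}
\widehat{y_1f}(\lambda)=\hat y_1(\lambda)\,\hat f(\lambda+2\epsilon_1)
\qquad(f\in\cP).
\end{equation}

\subsection{General points of the exceptional hyperplanes}
Let $\h$ be one of the hyperplanes \eqref{e:exc}. Let $\alpha$ be the
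corresponding positive root $\epsilon_i\pm\epsilon_{i'}$ or $\epsilon_i$, let
$t_\h$ be an affine-linear equation of $\h$, and call $i$ the \emph{index} of
$\h$. We say that $\h$ is \emph{active} in the following two cases, and define
an integer $\kappa=\kappa(\h)$:
\[
\begin{array}{ll}
\lambda_i\pm\lambda_{i'}=-1-2k: & \kappa=k+1,\\[2pt]
\lambda_i=-\frac n2-k\ \text{ and }\ n>n': & \kappa=\lfloor k/2\rfloor+1 .
\end{array}
\]
For active $\h$ we put
\[
E_\h=\prod_{l=0}^{\kappa-1}B(\lambda_i+\tfrac12+2l)\in R\otimes\D .
\]
If $r'=0$, then $\cP=\D=\C$ and no hyperplane is active. In that case
Proposition \ref{p:y} and Theorem \ref{t:PW} below are trivial, so we assume
$r'\ge1$ until the end of Section \ref{ss:PW}.

A point $\lambda\in\h$ is \emph{general} if
$\beta(\lambda)\notin\frac12\mathbb Z$ for all roots $\beta\ne\pm\alpha$. Such
points are dense in $\h$. Suppose that $w\in W$ and $w\alpha>0$. Then $w\h$ is an
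exceptional hyperplane of the same type and with the same $k$. A reduced
expression of $w$ involves only the positive roots that $w$ makes negative, and
$\alpha$ is not among them. So Fact \ref{f:KS}(1) gives isomorphisms
\begin{equation}\label{e:Tw}
T_w:I(\lambda)\to I(w\lambda),
\end{equation}
which fix $\one$, commute with $\D$ and preserve each $\cP_d$. On $\cP_d$ they
are rational in $\lambda$, and regular and invertible at the general points of
$\h$.

\begin{lemma}\label{l:dim}
Let $\lambda$ be a general point of $\h$, and let $\cS=\D\cdot1\subset\cP$ for
the action at $\lambda$. If $\h$ is not active, then $\cS=\cP$. If $\h$ is
active, then $\cS\cap\cP_d$ has codimension $\dim\cP_{d-\kappa}$ in $\cP_d$.
\end{lemma}

\begin{proof}
By \eqref{e:Tw} we may assume that $\alpha$ is simple. By Lemma \ref{l:gen},
$\cS=U(\fg)\one_\lambda\cap\cP$. Unless $n=0$ and $\alpha=\epsilon_r$, the
parameter $s_\alpha\lambda$ is cyclic. Hence $U(\fg)\one_\lambda$ is the space of
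$K$-finite vectors in the image described in Fact \ref{f:KS}(2). If $n=0$ and
$\alpha=\epsilon_r$, the functions that are constant on the two-point fibres form
a spherical principal series of $G_0$, and $\one_\lambda$ generates it. So the
same description holds, with $k=0$.

If $\h$ is not active, then $\alpha=\epsilon_r$ and only $\xi_r^-$ moves along a
fibre. All $y_j$ are constant on the fibres, so $\cS=\cP$.

If $\alpha=\epsilon_i-\epsilon_{i+1}$, the functions $y_i+y_{i+1}$ and $y_j$
$(j\ne i,i+1)$ are constant on the fibres. On a fibre,
$y_i=(y_i+y_{i+1})\cos^2\theta$ with $\theta$ the angle of rotation. If
$\alpha=\epsilon_r$ and $n>n'$, put $i=r$. Then $y_1,\dots,y_{r-1}$ are constant
on the fibres, and $y_r=(1-y_1-\dots-y_{r-1})\cos^2\theta$ with $\theta$ a polar
angle on $S^n$. In both cases $\cP$ is the polynomial ring in $y_i$ and $r'-1$
affine-linear functions that are constant on the fibres. In these coordinates
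$\cS$ consists of the polynomials of degree less than $\kappa$ in $y_i$. The
assertion follows.
\end{proof}

\begin{lemma}\label{l:sum}
Let $\h$ be active of index $1$, and let $\lambda$ be a general point of $\h$.
Then $\cS\cap y_1^\kappa\cP=0$, and
\[
\cP_d=(\cS\cap\cP_d)\oplus y_1^\kappa\cP_{d-\kappa}\qquad\text{for all }d .
\]
\end{lemma}

\begin{proof}
The parameter $\lambda+2\kappa\epsilon_1$ is cyclic. By Lemma \ref{l:gen}(2),
$\cP$ is a free $\D$-module at that parameter. Hence $y_1^\kappa\cP$ is a free
$\D$-module at $\lambda$.

On the other hand, $\dim(\cS\cap\cP_d)=O(d^{\,r'-1})$ by Lemma \ref{l:dim}. The
algebra $\D$ is a polynomial ring in $r'$ generators, and consideration of
$K$-types shows that each generator raises the degree in $\cP$ by a bounded
amount. If $\cS=\D\cdot1$ were free, $\dim(\cS\cap\cP_d)$ would grow at least like
$d^{\,r'}$. So $\cS$ is a torsion module, and $\cS\cap y_1^\kappa\cP=0$. The
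decomposition now follows from Lemma \ref{l:dim} by counting dimensions.
\end{proof}

\subsection{The image of the transform}\label{ss:PW}
Define a polynomial of degree $2r'$ by
\[
\Delta(\lambda)=\prod_{i=2}^r(\lambda_1+1\pm\lambda_i)\times
\begin{cases}(\lambda_1+\frac n2)(\lambda_1+\frac n2+1)&(n>n'),\\ 1&(n<n').\end{cases}
\]

\begin{proposition}\label{p:y}
There is a constant $c_0\ne0$ such that
$\hat y_1=B(\lambda_1+\frac12)/c_0\Delta(\lambda)$.
\end{proposition}

\begin{proof}
We first show that $B(\lambda_1+\frac12)\cdot\cP\subset y_1\cP$. Let $\xi\in\Xi$
with $\xi_1\in V'$. Let $Q=(GL_1\times G_1)U$ be the stabilizer in $G'$ of the
line $\R\xi_1$. For $f\in\cP$ put $\varphi(g)=f(g\xi)$, $g\in G'$. Both $U$ and
$GL_1$ act trivially on $\xi_1^\perp/\R\xi_1$, where the orthogonal is taken in
$V$. Since $\rho_1=\rho'_1+\frac12$, we get
\[
\varphi(gzu)=|z|^{-(\lambda_1+1/2)-\rho'_1}\varphi(g)\qquad(z\in GL_1,\ u\in U).
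\]
Thus $\varphi$ is a $K'$-fixed vector in a representation induced from $Q$, where
$GL_1$ acts by $|z|^{\lambda_1+1/2}$. On such vectors $\D$ acts through the
Harish-Chandra homomorphism to the Levi subgroup. By transitivity of these
homomorphisms, the action factors through the substitution
$\nu_1=\lambda_1+\frac12$. This substitution kills $B(\lambda_1+\frac12)$. Hence
$B(\lambda_1+\frac12)\cdot f$ vanishes wherever $y_1=0$, as claimed.

By \eqref{e:shift} it follows that $\hat y_1$ divides $B(\lambda_1+\frac12)$ in
$\C(\lambda)\otimes\D$. The element $B(\lambda_1+\frac12)$ has degree one in the
elementary symmetric functions of the $\nu_j^2$, so it is irreducible. The element
$\hat y_1$ is not a unit, because $y_1$ lies in the proper submodule
$\C(\lambda)\otimes y_1\cP$. Therefore
\[
B(\lambda_1+\tfrac12)\cdot1=b(\lambda)\,y_1
\]
with $b\in\C(\lambda)$, $b\ne0$. The left side is a polynomial in $\lambda$ of
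degree at most $2r'$, because an element of $\D$ of degree $2k$ comes from an
element of $U(\fg')$ of order $2k$. So $b$ is a polynomial of degree at most $2r'$.

The $2r'$ factors of $\Delta$ define distinct active hyperplanes of index $1$ with
$\kappa=1$. At a general point of any of them, $b(\lambda)y_1$ lies in
$\cS\cap y_1\cP$, which is zero by Lemma \ref{l:sum}. Hence $\Delta$ divides $b$,
and $b=c_0\Delta$.
\end{proof}

\begin{theorem}[image of the $K'$-fixed vectors]\label{t:PW}
Let $\lambda^0\in\C^r$ be arbitrary, and let $R_0$ be the local ring of $R$ at
$\lambda^0$. Let $\delta$ be the product of the $t_\h$ over the active hyperplanes
through $\lambda^0$. Then $f\mapsto\delta\hat f$ is an isomorphism of
$R_0\otimes\D$-modules
\[
R_0\otimes_R\cM\ \xrightarrow{\ \sim\ }\
\bigcap_{\h\ni\lambda^0,\ \h\text{ active}}(t_\h,E_\h)\ \subset\ R_0\otimes\D .
\]
An empty intersection means the unit ideal.
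\end{theorem}

\begin{proof}
We compute the localization $\widehat\cM_{\mathfrak q}$ of the image of
$f\mapsto\hat f$ at each prime $\mathfrak q$ of height one in $R$.

If $\mathfrak q$ does not define an exceptional hyperplane, its hypersurface
contains a cyclic point. Then $\widehat\cM_{\mathfrak q}=R_{\mathfrak q}\otimes\D$
by Lemma \ref{l:gen}(2). The same holds for a hyperplane that is not active, by
Lemmas \ref{l:gen}(1) and \ref{l:dim} and Nakayama's lemma.

Let $\h$ be active of index $1$, and localize $\cM_d$ at a general point of $\h$.
By Lemmas \ref{l:gen}(1) and \ref{l:sum} and Nakayama's lemma, this localization
is generated by elements of $(R\otimes\D)\cdot1$ together with
$y_1^\kappa\cP_{d-\kappa}$. The shift of the point by $2\kappa\epsilon_1$ is
cyclic. So \eqref{e:shift} shows that $y_1^\kappa\cP$ lies in
$(R_\h\otimes\D)\cdot y_1^\kappa$. Thus $\cM_\h$ is generated over $R_\h\otimes\D$
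by $1$ and $y_1^\kappa$. By \eqref{e:shift} and Proposition \ref{p:y},
\[
\widehat{y_1^\kappa}=E_\h\Big/\,c_0^\kappa\prod_{l=0}^{\kappa-1}\Delta(\lambda+2l\epsilon_1).
\]
Exactly one linear factor of the denominator vanishes identically on $\h$. Hence
\begin{equation}\label{e:loc}
t_\h\,\widehat\cM_\h=(t_\h,E_\h)\subset R_\h\otimes\D .
\end{equation}
For an active hyperplane of index $i$, apply \eqref{e:Tw} with a permutation $w$
such that $w\epsilon_i=\epsilon_1$. Since
$\widehat{T_wf}(w\lambda)=\hat f(\lambda)$, we obtain \eqref{e:loc} again.

Now $R_0\otimes_R\cM$ is free over the factorial ring $R_0$. It is therefore the
intersection of its localizations at the primes of height one. It remains to note
that an element of $R_0\otimes\D$ which lies in the ideal \eqref{e:loc} lies in
the ideal $(t_\h,E_\h)$ of $R_0\otimes\D$. This holds because $\pm E_\h$ is monic
as a polynomial in the generator $\nu_1^2\cdots\nu_{r'}^2$ of $\D$, so that
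divisibility by $E_\h$ over the fraction field of $R_0/t_\h$ implies divisibility
over $R_0/t_\h$.
\end{proof}

\subsection{The value on spherical vectors}
Put
\[
\Gamma_G(\lambda)=\prod_{i<i'}\Gamma\Bigl(\frac{\lambda_i\pm\lambda_{i'}+1}2\Bigr)\times
\begin{cases}
\prod_i\Gamma\bigl(\frac{\lambda_i}2+\frac n4\bigr)
\Gamma\bigl(\frac{\lambda_i}2+\frac n4+\frac12\bigr)&(n>n'),\\
1&(n<n').
\end{cases}
\]
Define $\Gamma_{G'}(\nu)$ by interchanging $(\lambda,n)$ and $(\nu,n')$. The entire
function $1/\Gamma_G$ has simple zeros along the active hyperplanes and no other
zeros.

\begin{proposition}\label{p:sph}
There is a constant $C>0$ such that
$\tA_{\lambda,\nu}(\one,\one)=C/\Gamma_G(\lambda)\Gamma_{G'}(\nu)$.
\end{proposition}

\begin{proof}
We use induction on $p+q$, the case $q=0$ being trivial. It suffices to treat real
parameters in the domain of convergence. Fix $(\nu,\lambda'')$, and write $a(t)$ for
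$a(\lambda,\nu)$ and $a'=\A'_{\nu,\lambda''}(\one,\one)>0$. Since
$\cK_{\lambda+2\epsilon_1,\nu}=F_1^2\,\cK_{\lambda,\nu}$, equation \eqref{e:hat} and
Proposition \ref{p:y} give
\[
a(t+2)=\frac{B(t+\frac12)}{c_0\Delta(\lambda)}\,a(t).
\]
By Lemma \ref{l:E}(3) and \eqref{e:t}, $a(t)$ is a positive constant times
$\int_X(1+|x^+|^2)^{-t/2}\psi(x)\,dx$. Here $\psi$ is continuous, of polynomial
growth and independent of $t$, and $\psi=a'$ where $x^+=0$. Since $x^+\in\R^p$,
Laplace's method gives $t^{p/2}a(t)\to C'a'$ as $t\to\infty$. The constant $C'>0$
does not depend on the parameters.

Let $\omega(t)$ be the product of those factors of $\Lambda/\Gamma_G$ that contain
$t=\lambda_1$. It has $2r'$ Gamma functions in the numerator and $2r'$ in the
denominator, and $\omega(t+2)/\omega(t)=B(t+\frac12)/\Delta(\lambda)$. By Stirling's
formula $\omega(t)\sim(t/2)^{\mu}$, where
\[
\mu=\tfrac{r'}2-(r-1)-\begin{cases}\frac{n+1}2&(n>n')\\0&(n<n')\end{cases}
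\ =\ -\tfrac p2 .
\]
So $a/\omega$ is multiplied by $1/c_0$ under $t\mapsto t+2$, and it has the nonzero
limit $2^{-p/2}C'a'$. Hence $c_0=1$ and $a=2^{-p/2}C'\omega\,a'$. The factors of
$\Lambda/\Gamma_G\Gamma_{G'}$ that do not contain $t$ form the corresponding
expression for $(G',G'')$. This completes the induction.
\end{proof}

\section{Classification of symmetry breaking operators}\label{s:class}

Fix $s_0=(\lambda^0,\nu^0)$, and write $\cO$, $\fm$ and $\cI$ for $\cO_{s_0}$,
$\fm_{s_0}$ and $\cI_{s_0}$. We shall prove the following statement.

\begin{theorem}\label{t:core}
If $s_0\in\Omega$, then $\tA$ is holomorphic near $s_0$, its ideal at $s_0$ is
$\cI$, and $m(s_0)\le\dim\cI/\fm\cI$.
\end{theorem}

\subsection{The case where $\nu^0$ is cyclic}
In this case $\Gamma_{G'}$ is a unit of $\cO$. By \eqref{e:hat} and Proposition
\ref{p:sph}, there is a unit $u\in\cO$ such that
\[
\tA(f,\one)=u\,\delta\hat f\qquad(f\in\cM).
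\]
By Theorem \ref{t:PW} these germs are holomorphic. Let $\cJ$ be the ideal that they
generate. Averaging over $K'$ shows that $\tA(f,\one)\in\cJ$ for every $K$-finite
$f$.

Take a $K'$-isotypic component of $J(\nu)$. Since $\nu^0$ is cyclic, there are
elements $Z_a\in U(\fg')$ of the same $K'$-type such that the vectors
$Z_a\one_{\nu^0}$ form a basis of it. By Cramer's rule, any $h$ in this component is
$\sum c_a(\nu)Z_a\one_\nu$ with $c_a\in\cO$. Thus, for $K$-finite $f$,
\[
\tA(f,h)=\sum_a c_a(\nu)\,\tA({}^tZ_af,\one)\in\cJ .
\]
Choose a product $\Pi$ of affine-linear functions vanishing at $s_0$, of least
degree, such that $\Pi\tA$ is holomorphic near $s_0$. If $\Pi$ had a factor, then
$\Pi\tA$ would vanish along the corresponding hyperplane on all finite vectors, and
hence as a distribution. The factor could then be removed. So $\tA$ is holomorphic
near $s_0$, and its ideal is $\cJ$.

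The ring $\cO$ is flat over $R_0\otimes\D$, since $\C[\nu]$ is free over $\D$. Flat
base change preserves injections and finite intersections. So Theorem \ref{t:PW}
gives
\begin{equation}\label{e:J}
\cM\otimes_{R\otimes\D}\cO\ \simeq\ \cJ=
\bigcap_{\h\ni\lambda^0,\ \h\text{ active}}(t_\h,E_\h)\,\cO .
\end{equation}

We now show that $\cJ=\cI$. On $\h\times\C^{r'}$, the function $E_\h$ is the product
of the affine-linear functions $\lambda_i+\frac12+2l\pm\nu_j$ with $0\le l<\kappa$.

If $\h$ is $\lambda_i+\sigma\lambda_{i'}=-1-2k$, these functions are pairwise
non-proportional. Their zero sets are exactly the components of type (a) lying over
$\h$ with the given $i$, $i'$ and $\sigma$.

If $\h$ is $\lambda_i=-\frac n2-k$, their zero sets are given by
$\pm\nu_j=\frac{n'}2+k-2l$ with $0\le2l\le k$. Since $\nu^0$ is cyclic, those with
the minus sign do not contain $s_0$ when $n'>0$. Those with $\nu_j=0$ do not contain
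$s_0$ when $n'=0$. The remaining ones are distinct, and they are the components of
type (b) lying over $\h$.

In both cases $(t_\h,E_\h)\cO$ is the ideal of germs vanishing on the components in
question. The components of types (a$'$) and (b$'$) lie over exceptional hyperplanes
for $\nu$, so they do not contain $s_0$. Hence $\cJ=\cI$.

Finally, let $\phi\in H(s_0)$. Since $\nu^0$ is cyclic and finite vectors are dense,
$\phi$ is determined by the linear form $\phi(\cdot,\one)$ on $K$-finite vectors.
This form is $K'$-invariant, so it is determined by its restriction to $\cP$. By
\eqref{e:eig} the restriction factors through $\cM\otimes_{R\otimes\D}\cO/\fm$, which
is $\cI/\fm\cI$ by \eqref{e:J}. This proves Theorem \ref{t:core} in the present case.

\subsection{The case where $\lambda^0$ is cyclic}
Let $V^\sharp=V\oplus\R e^\sharp$ with $\langle e^\sharp,e^\sharp\rangle=-1$, and put
$G^\sharp=O(V^\sharp)$. After reversing the sign of the form, $(G^\sharp,G)$ is a pair
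of our kind. The reduction of Section \ref{s:reg} leads from it to $(G,G')$. Its
parameters are $((t,\nu),\lambda)$, and its numbers $(n,n')$ are our $(n',n)$. The case
already proved applies to it at $((t,\nu^0),\lambda^0)$ for every $t$.

Let $L^\sharp$ be its arrangement. The components whose equations do not contain $t$
are the products of $\C$ with the components of $L$. Inspection of (a), (b), (a$'$),
(b$'$) shows that the others do not contain $((t,\nu^0),\lambda^0)$ if $t$ is real and
$t>\max_i|\lambda^0_i|$. So for large real $t$ we have $L^\sharp=\C\times L$ near this
point.

Take a closed ball whose interior contains $s_0$ and meets the domain of convergence.
Let $\Pi$ be a product of affine-linear functions such that $\Pi\tA$ is holomorphic
near the ball. By Lemma \ref{l:E} and analytic continuation, for large
$\operatorname{Re}t$,
\[
\cE_t(\Pi\tA)=\mathrm{const}\cdot
\prod_i\Gamma\Bigl(\frac{t\pm\lambda_i}2+\frac14\Bigr)\cdot\Pi\,\tA^\sharp .
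\]
Fix a large real $t$. The Gamma factors are then units, and the ideal of $\tA^\sharp$
restricted to this value of $t$ is $\cI$. By Lemma \ref{l:E}(2), the ideal of $\Pi\tA$
is $\Pi\cI$. Hence $\tA$ is holomorphic near $s_0$, with ideal $\cI$.

By Lemma \ref{l:E}(1), any finite-dimensional subspace of $H(s_0)$ embeds into
$H^\sharp((t,\nu^0),\lambda^0)$ for large $t$. The dimension of the latter space is at
most the minimal number of generators of the ideal of $\C\times L$, which is
$\dim\cI/\fm\cI$. This completes the proof of Theorem \ref{t:core}.\qed

\subsection{Proofs of Theorems \ref{t:mult} and \ref{t:basis}}
For $s_0\in\Omega$, Lemma \ref{l:der} and Theorem \ref{t:core} show that
$D\mapsto D\tA|_{s_0}$ is a bijection $(\cI/\fm\cI)^*\to H(s_0)$. This gives both the
multiplicity and the basis. If $s_0\notin L$, then $\cI=\cO$. If $s_0\in L$, then $\cI$
is not principal, since its zero set has codimension two. If $s_0$ lies on exactly one
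component, then $\cI$ is generated by two linearly independent affine-linear functions.

The poles of $\tA$ form a union of hyperplanes which does not meet $\Omega$. The
complement of $\Omega$ is a locally finite union of subspaces of codimension two. Hence
there are no poles.\qed

\section{Application to large multiplicities}\label{s:app}

\begin{proof}[Proof of Corollary \ref{c:large}]
(1) We may assume $k\ge1$. Then $k\le r-1\le r'$. In the two examples below, the
constants and the unspecified coordinates are taken to be independent. Then $\nu$ is
cyclic, and only components of type (a) with $\tau=1$ and $\sigma=-1$ can pass through
the point.

First let $\nu_1=-c$, and $\lambda_{2j-1}=c-\frac12$, $\lambda_{2j}=c+\frac12$ for
$1\le j\le k$. The functions $x_j=\lambda_{2j-1}+\nu_1+\frac12$ and
$z_j=\lambda_{2j}+\nu_1-\frac12$ are part of a system of local coordinates, and
\[
\cI_s=\bigcap_{j\le j'}(x_j,z_{j'}).
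\]
The minimal generators of this monomial ideal are $x_1\cdots x_j\,z_{j+1}\cdots z_k$ for
$0\le j\le k$. Hence $m=k+1$.

Next let $\nu_j=-c_j$, $\lambda_{2j-1}=c_j-\frac12$ and $\lambda_{2j}=c_j+\frac12$ for
$1\le j\le k$. With $x_j=\lambda_{2j-1}+\nu_j+\frac12$ and
$z_j=\lambda_{2j}+\nu_j-\frac12$ we have
\[
\cI_s=\bigcap_j(x_j,z_j)=\prod_j(x_j,z_j).
\]
Hence $m=2^k$.

(2) Here $n=p-1$ and $n'=p-2$. Take $\lambda=(-\frac n2,-\frac n2-1)$ and
$\nu=(\frac{n'}2+1,\frac{n'}2)$. Then $\nu$ is cyclic. Neither $\lambda_1-\lambda_2=1$
nor $\lambda_1+\lambda_2=-p$ is a negative odd integer, so no component of type (a)
passes through this point. Exactly two components of type (b) do, namely those with
$(i,j)=(1,2)$ and $(2,1)$. They are transversal planes in $\C^4$, so $m=4$.
\end{proof}

\section{Zeros of the regular operators outside $\Omega$}\label{s:out}

\begin{proof}[Proof of Theorem \ref{t:out}\textup{(1)}]
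On a component of type (a) or (b), the parameter $\nu$ is cyclic at a dense set of
points. The same holds for $\lambda$ on the other components. So $\tA$ vanishes on $L$
by Theorem \ref{t:basis} and continuity.

The zero set of $\tA$ is contained in the union of $L$ and the complement of $\Omega$,
so it contains no hypersurface. At a zero, the ideal of $\tA$ is therefore nonzero,
proper and not principal. Lemma \ref{l:der} gives $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:out}\textup{(2)}]
For $s=(\lambda,\nu)$ define $s^*=(\lambda^*,\nu^*)$ by
\[
\lambda^*=\lambda-(4,2,0,\dots,0),\qquad \nu^*=\nu+(4,-8,0,\dots,0).
\]
The values of $\lambda_i+\nu_j+\frac12$ for $i\le3$ and $j\le2$ are as follows.
\[
\begin{array}{c|rrr}
s_0&i=1&2&3\\\hline
j=1&-8&-1&2\\
j=2&-1&6&9
\end{array}
\qquad\qquad
\begin{array}{c|rrr}
s_0^*&i=1&2&3\\\hline
j=1&-8&1&6\\
j=2&-13&-4&1
\end{array}
\]
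By independence, no other sum $\lambda_i\pm\nu_j$ and no single coordinate is rational
at these points.

\emph{Step 1: position relative to $L$.}
A component through $s_0$ would be of type (a) or (a$'$) with $\tau=1$ and $\sigma=-1$.
Its first equation needs an entry of the left table in $-2\N$, so it involves $\lambda_1$
and $\nu_1$. Its second equation needs a positive odd entry elsewhere in the first row or
the first column. There is none, so $s_0\notin L$.

The right table shows that $s_0^*$ lies on the components of type (a) with
$(i,i',j)=(1,2,1)$ and $(2,3,2)$. Their four equations are linearly independent, so the
intersection of their ideals is contained in $\fm_{s_0^*}^2$. By part (1), $\tK$ vanishes
to second order at $s_0^*$.

\emph{Step 2: an identity of kernels.}
Let $\partial$ be the vector field on $\Xi'$ obtained by differentiating
$\eta_1\mapsto\eta_1+x\eta_2$ at $x=0$. It commutes with $G'$. Let $Y$ be the hyperplane
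$\nu_2-\nu_1=7$, which contains $s_0$. For $s\in Y$ put
\[
Q_s=\partial^7\bigl(F_1F_2F_3F_4\,\tK_{s^*}\bigr).
\]
The distribution in parentheses is invariant under unipotent triangular matrices. It is
even and of the degrees required for $H(s)$ in all vectors other than $\eta_1$ and
$\eta_2$. In $\eta_1$ and $\eta_2$ it is odd, of degrees $\nu_1+7-\rho'_1$ and
$\nu_2-7-\rho'_2$, whose difference is $6$. So it is a highest weight vector for the right
action of $\mathfrak{gl}_{r'}$, and $\partial$ is the lowering operator for the first simple
root. By the usual $\mathfrak{sl}_2$ computation, $Q_s$ is again a highest weight vector.
(This is Bol's lemma.) It is even in $\eta_1$ and $\eta_2$, of degrees $\nu_1-\rho'_1$ and
$\nu_2-\rho'_2$. Thus $Q_s\in H(s)$.

We compute $Q_s$ on the open set where no $F_a$ vanishes. The field $\partial$ kills $F_a$
for $a\ne2,3$. The functions $F_2$ and $F_3$ are affine along its flow, and
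\[
F_2\,\partial F_3-F_3\,\partial F_2=F_1F_4 .
\]
They occur in $F_1F_2F_3F_4\cK_{s^*}$ with exponents $A=\nu_1-\lambda_2+\frac{13}2$ and
$6-A$. For affine functions $U_1,U_2$ of one variable we have the elementary identity
\[
\partial^7(U_1^AU_2^{6-A})
=A(A-1)\cdots(A-6)\,(U_2\partial U_1-U_1\partial U_2)^7\,U_1^{A-7}U_2^{-1-A}.
\]
Since $\cK_s=(F_1F_4)^8(F_2F_3)^{-6}\cK_{s^*}$, it follows that on this open set
\begin{equation}\label{e:bol}
Q_s=\beta(s)\,\tK_s,\qquad
\beta(s)=-A(A-1)\cdots(A-6)\,\frac{\Lambda(s)}{\Lambda(s^*)} .
\end{equation}
For $s$ in a dense subset of $Y$, the parameter $\lambda$ is cyclic, $s\notin L$, and both
$\Lambda(s)$ and $\Lambda(s^*)$ are finite. For such $s$ we have $H(s)=\C\tK_s$ by Theorem
\ref{t:basis}, and $\tK_s$ is nonzero on the open set. So \eqref{e:bol} holds as an identity
of distributions on $\Xi\times\Xi'$, meromorphic in $s\in Y$.

\emph{Step 3: orders of vanishing.}
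At $s_0$ the number $A$ is not rational. By the left table, the only singular factor of
$\Lambda(s)$ is the one containing $\lambda_1+\nu_1$. By the right table, the singular factors
of $\Lambda(s^*)$ are those containing $\lambda_1^*+\nu_1^*=\lambda_1+\nu_1$ and
$\lambda_2^*+\nu_2^*$. Hence, near $s_0$ on $Y$, the function $\beta$ is a unit times
$\lambda_2^*+\nu_2^*+\frac92$. It vanishes to exactly first order at $s_0$. By Step 1, $Q_s$
vanishes to second order at $s_0$. So \eqref{e:bol} forces $\tK_{s_0}=0$, and $m(s_0)\ge2$ by
part (1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M.~F. Atiyah, Resolution of singularities and division of distributions,
Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.
\bibitem{C} J.-L. Clerc, Singular conformally invariant trilinear forms, I and II,
Transform. Groups \textbf{21} (2016) and \textbf{22} (2017).
\bibitem{DF} J. Ditlevsen and J. Frahm, Construction and analysis of symmetry breaking
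operators for the pair $(\mathrm{GL}(n+1,\R),\mathrm{GL}(n,\R))$, arXiv:2403.14267.
\bibitem{F} J. Frahm, Symmetry breaking operators for strongly spherical reductive pairs,
Publ. Res. Inst. Math. Sci. \textbf{59} (2023); arXiv:1705.06109.
\bibitem{FO} J. Frahm and B. \O rsted, The compact picture of symmetry-breaking operators for
rank-one orthogonal and unitary groups, Pacific J. Math. \textbf{302} (2019).
\bibitem{FW} J. Frahm and C. Weiske, Symmetry breaking operators for real reductive groups of
rank one, J. Funct. Anal. \textbf{279} (2020).
\bibitem{H} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, Amer. Math. Soc., 1994,
Chapters III and VI.
\bibitem{JW} K.~D. Johnson and N.~R. Wallach, Composition series and intertwining operators for
the spherical principal series I, Trans. Amer. Math. Soc. \textbf{229} (1977), 137--173.
\bibitem{Ko} T. Kobayashi, Stability of branching multiplicities for orthogonal Gelfand pairs,
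arXiv:2604.22262.
\bibitem{KL} T. Kobayashi and A. Leontiev, Symmetry breaking operators for the restriction of
representations of indefinite orthogonal groups $O(p,q)$, Proc. Japan Acad. Ser. A \textbf{93}
(2017), 86--91.
\bibitem{KS} T. Kobayashi and B. Speh, \emph{Symmetry breaking for representations of rank one
orthogonal groups}, Mem. Amer. Math. Soc. \textbf{238} (2015), no.~1126; arXiv:1310.3213.
\bibitem{KS2} T. Kobayashi and B. Speh, \emph{Symmetry breaking for representations of rank one
orthogonal groups II}, Lecture Notes in Math. \textbf{2234}, Springer, 2018; arXiv:1801.00158.
\bibitem{Kos} B. Kostant, On the existence and irreducibility of certain series of
representations, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.
\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, La conjecture locale de Gross--Prasad pour les
groupes sp\'eciaux orthogonaux: le cas g\'en\'eral, Ast\'erisque \textbf{347} (2012), 167--216.
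\bibitem{P} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. \textbf{19}
(1976), 306--381.
\bibitem{SZ} B. Sun and C.-B. Zhu, Multiplicity one theorems: the Archimedean case,
Ann. of Math. \textbf{175} (2012), 23--44.
\end{thebibliography}
\end{document}
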